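\documentclass[11pt,tbtags]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.1cm,right=3.1cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\def\P{{\mathbb P}}

\theoremstyle{plain}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bf Remark}]}{\end{trivlist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Stopping a Brownian Bridge of Unknown Length]{Optimally Stopping a Brownian Bridge of Unknown Length: Sharp Bounds With and Without a Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how to stop a Brownian bridge with an unknown pinning time, under an arbitrary prior and under no prior at all.
For \emph{every} prior, the optimal expected payoff lies between that of the best constant threshold and twice that amount.
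We determine all cases of equality, find exactly when the value is finite, and show that there can be infinitely many stopping boundaries at every time.
If the pinning time is only known to lie in $[1,L]$, the fraction of the expected maximum that can be guaranteed is asymptotic to $4/\log L$ as $L\to\infty$.
As $L\downarrow1$, the loss against Shepp's classical solution is of exact order $(L-1)^\gamma$, where $\gamma\approx0.73$ comes from a zero of a parabolic cylinder function.
The constants $2$ and $4$ also govern Shepp's urn with an unknown number of balls.
\end{abstract}

\maketitle

\section{Introduction}
When should a Brownian bridge be stopped if its expected value is to be as large as possible?
The question grew out of the $S_n/n$ game of Chow and Robbins \cite{CR} and was answered by Shepp \cite{S}.
If the bridge returns to zero at a known time $r$, one stops on first reaching the curve $B\sqrt{r-t}$, where $B\approx0.84$.
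This solution has become a benchmark for finite-horizon problems.
A Markovian derivation is given in \cite{EW}, and nonlinear payoffs are treated in \cite{EW,DM}.

Shepp's rule requires exact knowledge of where and when the bridge ends.
An uncertain terminal value has been studied in \cite{F,EV,AD}.
The problem with an uncertain terminal time $\theta$ was posed by Glover \cite{G}, building on the filtering results of \cite{BBE}.
He solved it for two families of priors, finding a constant boundary for the gamma laws $\Gamma(1/2,\beta)$ and a square-root boundary for the beta laws with first parameter $1/2$.
For other priors he reported numerical signs of several boundaries.
He also identified the obstacle to a general theory: the prior acts on the drift and on the horizon at once.
These examples do not tell us how large the value is in general, whether any simple rule comes close to it, or how much is lost by not knowing $\theta$.

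The present paper answers these three questions.
Let $V(\mu)$ be the optimal expected payoff under a prior $\mu$.
Let $T(\mu)$ be the best payoff of a rule that ignores both the clock and the posterior and simply stops at a fixed level; this is an explicit one-variable supremum.
Our main result (Theorem \ref{thm:main}) is that, with no assumption on $\mu$,
\[T(\mu)\le V(\mu)\le 2\,T(\mu).\]
Both bounds are attained.
Among priors of finite value, equality on the left holds precisely for Glover's gamma laws, and equality on the right precisely when the supremum defining $T(\mu)$ is approached at infinity (Theorem \ref{thm:equality}).
It follows that the value is comparable to the weak $L^1$ norm of $\sqrt\theta$, whereas a stopper who is told $\theta$ earns a multiple of its $L^1$ norm.
We do not find the optimal rule for a general prior, but we give necessary and sufficient conditions for stopping, which show how complicated that rule can be.
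For a dense set of priors there are infinitely many boundaries at every time (Corollary \ref{cor:many}).

We then remove the prior.
Let $R(L)$ be the largest fraction of the expected maximum of the bridge that one rule can secure for all $\theta\in[1,L]$.
Shepp's solution gives $R(1)=2(1-B^2)\approx0.589$.
We prove (Theorems \ref{thm:large} and \ref{thm:small}) that
\begin{align*}
 R(L)&=\frac{4}{\log L}\Big(1-\frac{1+o(1)}{2\log\log L}\Big)&&\text{as }L\to\infty,\\
 R(1)-R(L)&\asymp(L-1)^{\gamma},\quad\gamma\approx0.73,&&\text{as }L\downarrow1.
\end{align*}
The first rate is attained by stopping when the bridge exceeds roughly $\sqrt{2t\log\log L}$ within a random window of time.
The second shows that the classical solution is unexpectedly fragile.
Smooth fit might suggest that a small uncertainty in the horizon has a quadratic cost, but the cost is more than linear, and no amount of learning reduces its order.

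The bridge is the scaling limit of Shepp's urn, in which $n$ winning and $n$ losing balls are drawn in random order \cite{S,Bo}.
The urn with unknown $n$ was offered as motivation in \cite{G}, but not analysed there.
We show that the factor $2$ holds in the urn for every prior, up to an additive constant, and that the minimax ratio for $n\le N$ is asymptotic to $4/\log N$.

Our first step is to view all the bridges under a single Wiener measure.
This change of measure is standard \cite{FPY}; it is used in optimal stopping in \cite{BL}, and for random pinning points in \cite{AD}.
The new ingredient is an elementary inequality (Lemma \ref{lem:key}) which says that the transformed payoff can only increase when a point is moved back in time along a parabola $t+x^2=\mathrm{const}$.

Unknown horizons have a long history in other stopping problems.
For the secretary problem, the attainable success probabilities were described in \cite{ABT}, and the minimax value, of order $1/\log N$, was found in \cite{HK}.
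Proposition \ref{prop:budget} below is in the spirit of \cite{ABT}.
For a random walk of known length $n$ and unknown step law, the optimal ratio is the reciprocal of the $n$th harmonic number, and it is attained by stopping at an independent random time \cite{KLN}.
In our problem such rules lose a factor $4$.
For independent rewards with a random horizon, a single threshold earns half of the expected maximum when the horizon has increasing hazard rate \cite{ABG}, but for general horizons it can be arbitrarily worse than other rules \cite{GMS}.
No restriction of this kind is needed for the bridge.

Section \ref{sec:form} sets up the problem and proves the key inequality.
General priors are treated in Section \ref{sec:prior}, the minimax problem in Section \ref{sec:noprior}, and the urn in Section \ref{sec:urn}.

\section{Problem formulation and change of measure}\label{sec:form}

1. Let $X$ be the coordinate process on $C[0,\infty)$.
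Under $\P_r$, $r>0$, it is a Brownian bridge from $0$ to $0$ on $[0,r]$ and vanishes afterwards.
A \emph{prior} is any probability measure $\mu$ on $(0,\infty)$, and $\P_\mu:=\int\P_r\,\mu(dr)$.
Under $\P$, with no subscript, the coordinate process is a standard Brownian motion, and we then call it $W$.

A \emph{rule} is a $[0,\infty]$-valued stopping time of the right-continuous filtration $(\mathcal F_t)$ generated by the path and by an independent uniform variable known at time zero.
We set $X_\infty=0$.
A negative payoff can always be declined by never stopping, so the Bayesian problem of \cite{G} is
\[V(\mu):=\sup_\tau\E_\mu[X_\tau^+].\]
Throughout, $\phi$ and $\Phi$ are the standard normal density and distribution function, $\xi$ is a standard normal variable, and $C$ is a positive constant that may change from line to line.

\vspace{4pt}

2. Put $M:=\sup_tX_t$, and let $\tau_a$ be the first hitting time of $a\ge0$.
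We call $\tau_a$ a \emph{threshold rule}.
By the reflection principle,
\begin{equation}\label{eq:max}
 \E_r[X_{\tau_a}]=a\,\P_r(M\ge a)=ae^{-2a^2/r},\qquad \E_r[M]=\sqrt{\pi r/8}.
\end{equation}
The value of the best threshold is therefore
\[T(\mu):=\sup_{a>0}\,a\,\P_\mu(M\ge a)=\frac12\sup_{y>0}g(y),\qquad g(y):=y\int e^{-y^2/(2r)}\mu(dr).\]

\vspace{4pt}

3. For every rule $\tau$ and every $\mathcal F_\tau$-measurable $F\ge0$, the bridge and Wiener measures are related by
\begin{equation}\label{eq:com}
 \E_r[F;\,\tau<r]=\E\Big[F\sqrt{\tfrac{r}{r-\tau}}\;e^{-W_\tau^2/(2(r-\tau))};\,\tau<r\Big];
\end{equation}
see \cite{FPY}.
With $\psi(z):=z^+\phi(z)$ this gives
\begin{equation}\label{eq:payoff}
 \E_r[X_\tau^+]=\sqrt{2\pi r}\;\E\Big[\psi\Big(\frac{W_\tau}{\sqrt{r-\tau}}\Big);\,\tau<r\Big].
\end{equation}
For $x>0$ define
\begin{align*}
 H(t,x)&:=\int_{(t,\infty)}\sqrt{\tfrac{r}{r-t}}\;e^{-x^2/(2(r-t))}\mu(dr),\\
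 G(t,x)&:=xH(t,x)=\int_{(t,\infty)}\sqrt{2\pi r}\;\psi\Big(\frac{x}{\sqrt{r-t}}\Big)\mu(dr),
\end{align*}
and let $G=0$ if $x\le0$ or $t=\infty$.
The integrand in $H$ is at most $1+\sqrt t/x$.
Thus $H$ is finite, it is smooth in $x>0$, and $H(t,x)\to H(0,x)$ as $t\downarrow0$.
Note that $G(0,\cdot)=g$.
Integrating \eqref{eq:payoff} against $\mu$ yields
\begin{equation}\label{eq:wiener}
 \E_\mu[X_\tau^+]=\E[G(\tau,W_\tau)].
\end{equation}
The prior now appears in the payoff alone.

\vspace{4pt}

4. Suppose that $\mu((t,\infty))>0$ and $X_t=x>0$.
The posterior law $\mu_{t,x}$ of $\theta$ is obtained by normalising the integrand in $H$ (compare \cite{BBE,G}).
The drift of $X$ is $-xf(t,x)$, where
\[f(t,x):=\int\frac{\mu_{t,x}(dr)}{r-t}=-\frac{H_x(t,x)}{xH(t,x)}.\]
As in \eqref{eq:wiener}, the value of the problem started from $(t,x)$ is $v(t,x)/H(t,x)$, where
\[v(t,x):=\sup_\tau\E[G(t+\tau,x+W_\tau)].\]
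The section of the stopping region at time $t$ is thus
\[\D_t:=\{x>0\,|\,v(t,x)=G(t,x)\}.\]
If $a>0$, $x\le a$, and $\tau$ is the first time that $x+W$ hits $a$, then reflection gives
\begin{equation}\label{eq:reflect}
 \E[G(t+\tau,x+W_\tau)]=aH(t,2a-x).
\end{equation}

\vspace{4pt}

5. The following inequality underlies all our results on general priors.

\begin{lemma}\label{lem:key}
For $0\le t<r$ and $x\in\R$,
\[\psi\Big(\frac{x}{\sqrt{r-t}}\Big)\le\psi\Big(\sqrt{\frac{x^2+t}{r}}\Big).\]
Consequently $G(t+u,x)\le G(t,\sqrt{x^2+u})$ for every prior and all $t,u\ge0$.
\end{lemma}

\begin{proof}
We may assume that $x>0$.
The function $\psi$ increases on $[0,1]$ and decreases on $[1,\infty)$.
The number
\[\frac{x^2+t}{r}=\frac{r-t}{r}\cdot\frac{x^2}{r-t}+\frac tr\cdot1\]
lies between $x^2/(r-t)$ and $1$, which proves the first claim.
For the second, apply the first with $(r-t,u)$ in place of $(r,t)$ and integrate against $\sqrt{2\pi r}\,\mu(dr)$ over $r>t+u$.
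\end{proof}

The point of the lemma is that the new position $\sqrt{x^2+t}$ does not depend on $r$.

\vspace{4pt}

6. We also need the solution for a known pinning time $r$ \cite{S,EW}.
Let $B\approx0.8399$ be the positive root of $(1-B^2)\Phi(B)=B\phi(B)$.
It is optimal to stop at $(t,x)$ exactly when $x\ge B\sqrt{r-t}$, and $V(\delta_r)=2(1-B^2)\E_r[M]$.

To measure the loss of a suboptimal rule, put $\omega(z):=(1-B^2)\Phi(z)-\psi(z)$.
Then $\omega=(1-B^2)\Phi$ on $(-\infty,0]$, $\omega'(z)=(z^2-B^2)\phi(z)$ for $z>0$, and $\omega(B)=0$.
Hence $\omega\ge0$, and
\begin{equation}\label{eq:omega}
 e^{z^2/2}\omega(z)\ge C^{-1}(B-z)^2(1+|z|)^{-3},\qquad z\le B.
\end{equation}
Since $\Phi(W_t/\sqrt{r-t})=\P(W_r>0\,|\,\mathcal F_t)$, optional sampling in \eqref{eq:payoff} gives, for every rule,
\begin{equation}\label{eq:loss}
 2(1-B^2)-\frac{\E_r[X_\tau^+]}{\E_r[M]}
 =4\,\E\Big[\omega\Big(\frac{W_\tau}{\sqrt{r-\tau}}\Big);\,\tau<r\Big]+4(1-B^2)\,\P(\tau\ge r,\,W_r>0).
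\end{equation}

\section{The case of a general prior}\label{sec:prior}

1. Our main result compares an arbitrary rule with a randomly chosen threshold, for all pinning times simultaneously.

\begin{theorem}\label{thm:main}
For every rule $\tau$ there is a probability measure $\nu$ on $[0,\infty)$ such that
\[\E_r[X_\tau^+]\le2\int\E_r[X_{\tau_a}]\,\nu(da)\qquad\text{for all }r>0.\]
In particular, $T(\mu)\le V(\mu)\le2T(\mu)$ for every prior $\mu$.
\end{theorem}

\begin{proof}
Let $Y:=\sqrt{\tau+W_\tau^2}$ on $\{\tau<\infty\}$ and $Y:=0$ otherwise.
By \eqref{eq:payoff} and Lemma \ref{lem:key},
\[\E_r[X_\tau^+]\le\sqrt{2\pi r}\;\E\big[\psi(Y/\sqrt r)\big]=\E\big[Ye^{-Y^2/(2r)}\big].\]
In view of \eqref{eq:max}, we may take for $\nu$ the law of $Y/2$ under $\P$.
Integrating against $\mu$ gives $V(\mu)\le2T(\mu)$.
The lower bound holds because thresholds are rules.
\end{proof}

Neither constant can be improved, and the extremal priors can be described completely.
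We write $\Gamma(1/2,\beta)$ for the law with density $\sqrt{\beta/(\pi r)}\,e^{-\beta r}$.

\begin{theorem}\label{thm:equality}
Suppose that $T(\mu)<\infty$.
\begin{itemize}
\item[(i)] $V(\mu)=2T(\mu)$ if and only if $\limsup_{a\to\infty}a\,\P_\mu(M\ge a)=T(\mu)$.
\item[(ii)] $V(\mu)=T(\mu)$ if and only if $\mu=\Gamma(1/2,\beta)$ for some $\beta>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $m:=\sup g=2T(\mu)\in(0,\infty)$ and $m_\infty:=\limsup_{y\to\infty}g(y)$.
The condition in (i) reads $m_\infty=m$.

(i) We first show that $V(\mu)\ge m_\infty$.
Fix $0<\epsilon<\eta$ and put $2\delta:=(1+\epsilon)^2/(\eta-\epsilon)-1/\eta$.
If $y\le x\le(1+\epsilon)y$, $t=\epsilon y^2$ and $r\ge\eta y^2$, then $x^2/(r-t)-y^2/r\le2\delta$.
If $r<\eta y^2$, then $e^{-y^2/(2r)}\le e^{-3/(8\eta)}e^{-(y/2)^2/(2r)}$, so these values of $r$ contribute at most $2me^{-3/(8\eta)}$ to $g(y)$.
Therefore
\begin{equation}\label{eq:near}
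 G(\epsilon y^2,x)\ge e^{-\delta}\big(g(y)-2me^{-3/(8\eta)}\big),\qquad y\le x\le(1+\epsilon)y.
\end{equation}
Choose $y_j\uparrow\infty$ with $g(y_j)\to m_\infty$.
By scaling, the events $E_j:=\{y_j\le W_{\epsilon y_j^2}\le(1+\epsilon)y_j\}$ all have the same positive probability.
Hence $\limsup_jE_j$ has positive probability.
It belongs to the tail $\sigma$-field of $W$, which is trivial, so it has probability one.
Stop at time $\epsilon y_j^2$ for the first $j\ge j_0$ such that $E_j$ occurs, and apply \eqref{eq:wiener} and \eqref{eq:near}.
Letting $j_0\to\infty$, then $\epsilon\downarrow0$ and then $\eta\downarrow0$, we obtain $V(\mu)\ge m_\infty$.
This proves sufficiency.

Now suppose that $m_\infty<m'<m$, and choose $y_0>m'$ with $g\le m'$ on $[y_0,\infty)$.
With $b:=m'/2$, the event
\[E:=\{W_t\le b\text{ for }t\le b^2,\text{ and }W_t\le0\text{ for }b^2\le t\le y_0^2\}\]
has positive probability.
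On $E$, at any time with $W_t>0$, the number $y=\sqrt{t+W_t^2}$ is either at most $\sqrt2\,b$ or at least $y_0$.
Since $g(y)\le y$, Lemma \ref{lem:key} shows that $G(t,W_t)\le m'$ for all $t$ on $E$.
As $G\le m$ everywhere, $V(\mu)\le m-(m-m')\P(E)<m$.

(ii) Sufficiency is contained in \cite[Theorem 3.3]{G}, and here is a direct check.
For $\mu=\Gamma(1/2,\beta)$ we have $H(t,x)=e^{-\sqrt{2\beta}x-\beta t}$, so that $T(\mu)=\sup_aae^{-2\sqrt{2\beta}a}$.
Then $G(t,W_t)\le T(\mu)\,e^{\sqrt{2\beta}W_t-\beta t}$, and the right side is a positive martingale.

Conversely, let $V(\mu)=T(\mu)$.
By (i) we have $m_\infty<m$.
Since $g$ is continuous and $g(0+)=0$, it attains its maximum at some point $2a>0$, and $\tau_a$ is an optimal rule.
Fix $t>0$ and $x<a$.
We claim that
\[bH(t,2b-x)\le aH(t,2a-x)\qquad\text{for all }b>x^+.\]
If this failed for some $b$, it would fail on an open interval $I\subset(-\infty,a\wedge b)$ of values of $x$.
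The event $\{\tau_a>t,\,W_t\in I\}$ has positive probability.
Switching to the threshold $b$ at time $t$ on this event would then strictly improve on $\tau_a$, by \eqref{eq:wiener} and \eqref{eq:reflect}.
This proves the claim.

Differentiating at $b=a$ gives $H(t,y)+2aH_x(t,y)=0$ at $y=2a-x$, hence for all $y>a$.
Thus $H(t,y)$ is a multiple of $e^{-y/(2a)}$ on $(a,\infty)$.
Letting $t\downarrow0$, we find a constant $C$ with
\[\int e^{-y^2/(2r)}\mu(dr)=Ce^{-y/(2a)},\qquad y>a.\]
The law $\Gamma(1/2,1/(8a^2))$ satisfies this identity with $C=1$.
The left side is the Laplace transform of the law of $1/\theta$, so uniqueness of Laplace transforms completes the proof.
\end{proof}

\begin{remark}
The two extremes are illustrated by a normal variable and its reciprocal.
If $\theta=\xi^2$, then $V=T=1/(2e)$.
If $\theta=\xi^{-2}$, then $g(y)=y/\sqrt{1+y^2}$, so $V=2T=1$, and no rule attains this value because $G<1$.
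Truncating the second prior and using monotone convergence shows that the constant $2$ is sharp even among compactly supported priors.
\end{remark}

\begin{remark}
Let $u\ge0$ be a payoff with $u(0)=0$ and $u(x)/x$ nondecreasing, for example $x^q$ with $q\ge1$, or $e^x-1$.
Lemma \ref{lem:key} gives $u(x)H(t,x)\le u(y)H(0,y)$ with $y=\sqrt{x^2+t}$.
Hence $\E_\mu[u(X_\tau^+)]\le\sup_au(2a)\,\P_\mu(M\ge a)$ for every rule and every prior.
\end{remark}

\vspace{4pt}

2. We can now read off the size of the value from the tail of the prior.

\begin{corollary}\label{cor:weak}
Let $\|\mu\|:=\sup_{t>0}\sqrt t\,\mu([t,\infty))$.
Then
\[\frac{\|\mu\|}{2\sqrt e}\le V(\mu)\le\sqrt{\frac\pi2}\;\|\mu\|.\]
In particular, the value is finite if and only if $\mu([t,\infty))=O(t^{-1/2})$.
\end{corollary}

\begin{proof}
The threshold $a=\sqrt t/2$ earns at least $\sqrt t\,\mu([t,\infty))/(2\sqrt e)$.
In the other direction, scaling gives
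\begin{equation}\label{eq:tail}
 a\,\P_\mu(M\ge a)=\E_1\big[a\,\mu([a^2/M^2,\infty))\big]\le\|\mu\|\,\E_1[M]=\|\mu\|\sqrt{\pi/8},
\end{equation}
and Theorem \ref{thm:main} applies.
\end{proof}

\vspace{4pt}

3. We turn to the stopping region.
For $s\ge t$, let $G^s(t,\cdot)$ be defined like $G(t,\cdot)$, with the integral restricted to $r>s$.

\begin{theorem}\label{thm:region}
Let $\mu$ be any prior with $\mu((t,\infty))>0$.
\begin{itemize}
\item[(i)] If $x\in\D_t$, then $x^2f(t,x)\ge1/2$.
\item[(ii)] If $s\ge t$ and $\mu((s,\infty))>0$, then every maximiser $x$ of $G^s(t,\cdot)$ belongs to $\D_t$ and satisfies $x^2\ge s-t$.
\item[(iii)] If $\mu([r,\infty))=o(r^{-1/2})$ as $r\to\infty$, then $\D_t$ is unbounded.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:reflect}, $aH(t,2a-x)\le xH(t,x)$ for all $a\ge x$.
Differentiating at $a=x$ gives $H+2xH_x\le0$, which is the claim.

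(ii) Let $x>0$ and $t\le s\le t+x^2$, and split the prior at $s$.
For each pinning time $r\in(t,s]$ we have $x\ge B\sqrt{r-t}$, so stopping at once is optimal by Shepp's solution.
This part of the prior therefore contributes at most $G(t,x)-G^s(t,x)$ to the payoff of any rule.
By Lemma \ref{lem:key}, the other part contributes at most $\sup_yG^s(t,y)$.
Thus
\begin{equation}\label{eq:split}
 v(t,x)-G(t,x)\le\sup_{y>0}G^s(t,y)-G^s(t,x),\qquad t\le s\le t+x^2.
\end{equation}
For $r>s$ the function $y\mapsto\psi(y/\sqrt{r-t})$ is strictly increasing on $[0,\sqrt{s-t}]$.
Any maximiser of $G^s(t,\cdot)$ therefore satisfies $x^2\ge s-t$, and \eqref{eq:split} shows that it lies in $\D_t$.

(iii) If $\mu((s,\infty))=0$ for some $s$, then $[\sqrt{s-t},\infty)\subset\D_t$ by \eqref{eq:split}.
Otherwise fix $s>t$ and note that $0<G^s(t,y)\le\sqrt{s/(s-t)}\,g(y)$.
The function $g$ vanishes at $0$, and it vanishes at infinity by dominated convergence in \eqref{eq:tail}.
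Hence $G^s(t,\cdot)$ has a maximiser.
Apply (ii) and let $s\to\infty$.
\end{proof}

\begin{remark}
The constant in (i) is sharp, since $x^2f=1/2$ on the boundary for $\Gamma(1/2,\beta)$.
For comparison, $x^2f=B^2\approx0.71$ on Shepp's boundary, and $x^2f=1$ at a maximiser of $G(t,\cdot)$.

Inequality \eqref{eq:split} also extends Theorem \ref{thm:main} to other starting points.
Taking $s=t+x^2$ gives $v(t,x)\le G(t,x)+\sup_{y\ge x}G(t,y)$.
By \eqref{eq:reflect}, the value from any state $x>0$ is at most $x$ plus twice the value of the best threshold.
\end{remark}

The next result confirms, in a strong form, the numerical observation in \cite{G} that several boundaries may occur.

\begin{corollary}\label{cor:many}
Let $r_j:=2^{j^2}$.
Suppose that, for all large $j$, the prior gives mass $2^{-j^3}$ to $[r_j,2r_j]$ and no mass to $(2r_{j-1},r_j)$.
Then, for every $t\ge0$, both $\D_t$ and $(0,\infty)\setminus\D_t$ have infinitely many connected components.
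Such priors have finite moments of all orders, may have smooth densities, and are dense in total variation.
\end{corollary}

\begin{proof}
The last sentence is clear, since only the tail of the prior is prescribed.
By Theorem \ref{thm:region}(iii), $\D_t$ is unbounded.
It suffices to show that $x_j:=\sqrt{r_j/8}$ lies outside $\D_t$ for large $j$.
Writing $z:=x_j/\sqrt{r-t}$, we have
\[x_j^2f(t,x_j)=\frac1{H(t,x_j)}\int_{(t,\infty)}z^2\sqrt{\tfrac r{r-t}}\,e^{-z^2/2}\mu(dr).\]
For large $j$ and $r\ge r_j$ we have $z^2\le1/4$.
These values of $r$ contribute at most $1/4$, and they show that $H(t,x_j)\ge e^{-1/8}2^{-j^3}$.
For $t<r\le2r_{j-1}$ we have $z^2\ge2^{2j-5}$ and $\sqrt{r/(r-t)}\le z$, so the integrand is at most $z^3e^{-z^2/2}\le C\exp(-2^{2j-7})$.
Hence $x_j^2f(t,x_j)\le1/4+o(1)$, and Theorem \ref{thm:region}(i) applies.
\end{proof}

\section{The case of no prior}\label{sec:noprior}

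1. Without a prior, we judge a rule by the fraction of the expected maximum that it earns at each pinning time.
By \eqref{eq:max} and \eqref{eq:payoff}, this fraction is
\begin{equation}\label{eq:rho}
 \rho_\tau(r):=\frac{\E_r[X_\tau^+]}{\E_r[M]}=4\,\E\Big[\psi\Big(\frac{W_\tau}{\sqrt{r-\tau}}\Big);\,\tau<r\Big].
\end{equation}
The minimax ratio on $[1,L]$ is
\[R(L):=\sup_\tau\inf_{1\le r\le L}\rho_\tau(r),\qquad R(1)=2(1-B^2).\]
By scaling, this covers every interval whose endpoints have ratio $L$.

Define $k(z):=\E[z^2/(z^2+\xi^2)]$ for $z>0$, and $k(z):=0$ for $z\le0$.
The function $k$ is nondecreasing, $k<1$, and $k(z)=1-z^{-2}+O(z^{-4})$ as $z\to\infty$.
The following identity shows that a rule has only a bounded total performance to share out among the different time scales.

\begin{proposition}\label{prop:budget}
For every rule $\tau$,
\begin{equation}\label{eq:budget}
 \int_0^\infty\rho_\tau(r)\,\frac{dr}r=4\,\E\Big[k\Big(\frac{W_\tau}{\sqrt\tau}\Big);\,0<\tau<\infty\Big]<4.
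\end{equation}
The integral equals $2$ for every threshold $a>0$, and $1$ for every deterministic time $t>0$.
\end{proposition}

\begin{proof}
For $t,x>0$, the substitution $u=x/\sqrt{r-t}$ gives
\begin{equation}\label{eq:k}
 \int_t^\infty\psi\Big(\frac x{\sqrt{r-t}}\Big)\frac{dr}r=\int_0^\infty\frac{2x^2}{x^2+tu^2}\,\phi(u)\,du=k\Big(\frac x{\sqrt t}\Big).
\end{equation}
Now \eqref{eq:budget} follows from \eqref{eq:rho} and Tonelli's theorem.
The ratio $W_\tau/\sqrt\tau$ is distributed as $|\xi|$ for a threshold and as $\xi$ for a deterministic time.
Finally, $\E[k(|\xi|)]=1/2$ by symmetry.
\end{proof}

This already tells us what can be guaranteed when there is no upper bound on $\theta$.

\begin{corollary}
Let $h$ be positive and nondecreasing on $[1,\infty)$.
There is a rule with $\E_r[X_\tau^+]\ge h(r)$ for all large $r$ if and only if $\int_1^\infty h(r)\,r^{-3/2}dr<\infty$.
\end{corollary}

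\begin{proof}
Necessity follows from \eqref{eq:budget}.
If the integral converges, then the numbers $w_j:=e^22^{-j}h(4^{j+1})$ satisfy $\sum_{j\ge j_0}w_j\le1$ for some $j_0$.
Use the threshold $2^j$ with probability $w_j$, for $j\ge j_0$.
If $4^j\le r\le4^{j+1}$, the payoff is at least $w_j2^je^{-2}\ge h(r)$.
\end{proof}

\vspace{4pt}

2. According to \eqref{eq:budget}, a good rule should stop only when $X_t/\sqrt t$ is large.
On a time interval of logarithmic length $\ell$ this ratio reaches about $\sqrt{2\log\ell}$, as in the theorem of Darling and Erd\H os \cite{DE}.
This explains the second term in the next result.

\begin{theorem}\label{thm:large}
Write $\ell:=\log L$ and $\Lambda:=\log\ell$.
Then $R(L)<4/\ell$ for all $L>1$, and as $L\to\infty$,
\[R(L)=\frac4\ell\Big(1-\frac1{2\Lambda}+O\Big(\frac{\log\Lambda}{\Lambda^2}\Big)\Big).\]
\end{theorem}

\begin{proof}
\emph{Upper bound.}
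We have $\ell R(L)\le\sup_\tau\int_1^L\rho_\tau(r)\,dr/r$, and we estimate this integral by means of \eqref{eq:rho}.
Take $L\ge2$ and $c\ge1$.
The event $\{\tau\ge L\}$ contributes nothing.
If $t\le1/L$ and $r\ge1$, then $\psi(x/\sqrt{r-t})\le x^+/\sqrt r$, while $\E[\sup_{t\le1/L}W_t]\le L^{-1/2}$.
On $\{1/L<\tau<L\}$ we use \eqref{eq:k}.
Altogether,
\begin{equation}\label{eq:upper}
 \frac14\int_1^L\rho_\tau(r)\frac{dr}r\le2L^{-1/2}+k(c)+\P\big(W_t>c\sqrt t\text{ for some }t\in[1/L,L]\big).
\end{equation}
Cover $[1/L,L]$ by $O(\ell c^2)$ intervals of the form $[s,s(1+c^{-2})]$.
By the reflection principle, a crossing in any one of them has probability at most
\[\exp\Big(-\frac{c^2}{2(1+c^{-2})}\Big)\le e^{(1-c^2)/2}.\]
With $c^2=2\Lambda+6\log\Lambda$, the probability in \eqref{eq:upper} is therefore $O(\Lambda^{-2})$.
The expansion of $k(c)$ gives the asymptotic upper bound.

For fixed $L>1$, the integral in \eqref{eq:k} taken over $r\in[1,L]$ only is bounded away from $1$, uniformly in $(t,x)$.
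Indeed, the integral over $r>2L$ is at least a positive constant when $x\ge1$ and $t<L$, provided that $x\le x_0$.
When $x>x_0$ the integral over $[1,L]$ is at most $1/2$, for $x_0$ large enough.
When $x<1$, it is at most $k(\sqrt2)$ if $t\ge1/2$.
If $x<1$ and $t<1/2$, it is at most $\P(|\xi|\le\sqrt2)$, because the substitution in \eqref{eq:k} then gives $u\le\sqrt2$.
Hence $R(L)<4/\ell$.

\emph{Lower bound.}
For large $L$ put
\[c^2:=2\Lambda-10\log\Lambda,\qquad J:=\lfloor\ell/\Lambda^3\rfloor,\qquad t_j:=\Lambda^{2j}\quad(0\le j\le J).\]
Let $\sigma$ be the first $t_j$ at which $X_{t_j}\ge c\sqrt{t_j}$, with $\sigma=\infty$ if there is none.
We first show that $\P(\sigma=\infty)=O(1/\ell)$.
The variables $Z_j:=W_{t_j}/\sqrt{t_j}$ satisfy
\[Z_j=\Lambda^{-1}Z_{j-1}+\sqrt{1-\Lambda^{-2}}\;\xi_j\]
with independent standard normal $\xi_j$.
Outside an event of probability at most $(J+1)e^{-2\Lambda}=O(1/\ell)$, every $Z_j$ is at least $-2\sqrt\Lambda$.
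In that case $\sigma<\infty$ as soon as some $\xi_j$ exceeds $c':=(c+2\Lambda^{-1/2})(1-\Lambda^{-2})^{-1/2}$.
Since $c'^2=c^2+O(1)$,
\[J\big(1-\Phi(c')\big)\ge C^{-1}J\Lambda^{-1/2}e^{-c^2/2}\ge C^{-1}\Lambda^{3/2}.\]
So the probability that no $\xi_j$ exceeds $c'$ is at most $\exp(-\Lambda^{3/2}/C)=O(1/\ell)$, as required.

Next, $\rho_\sigma$ vanishes on $(0,1]$.
For $r\ge2t_J$, optional sampling of the submartingale $W^+$ gives $\rho_\sigma(r)\le4r^{-1/2}\E[W_{t_J}^+]\le4\sqrt{t_J/r}$.
Setting $A:=\ell^2t_J$, we deduce from \eqref{eq:budget} that
\begin{equation}\label{eq:window}
 \int_1^A\rho_\sigma(r)\frac{dr}r\ge4k(c)-O(1/\ell),\qquad\log A=O(\ell/\Lambda^2).
\end{equation}

Finally, let $\sigma_s$ be the same rule with each $t_j$ replaced by $st_j$, so that $\rho_{\sigma_s}(r)=\rho_\sigma(r/s)$.
Let $\tau$ be $\sigma_s$ with $\log s$ drawn uniformly from $[-\log A,\ell]$.
For each $r\in[1,L]$ the range of $r/s$ contains $[1,A]$, and so
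\[\rho_\tau(r)\ge\frac1{\ell+\log A}\int_1^A\rho_\sigma(u)\frac{du}u.\]
Together with \eqref{eq:window}, this gives the lower bound.
\end{proof}

\begin{remark}
The same averaging over scales, together with Proposition \ref{prop:budget}, shows that the best guarantee from a random threshold is asymptotic to $2/\ell$, and that from an independent random time is asymptotic to $1/\ell$.

No external randomisation is needed in Theorem \ref{thm:large}.
The rule above ignores the path before time $\delta=1/A$.
Under every $\P_r$ with $r\ge1$, the variable $X_{\delta/2}-X_\delta/2$ is normal with mean zero and variance $\delta/4$, and is independent of $(X_t)_{t\ge\delta}$.
It can therefore be used to draw $s$.
\end{remark}

\vspace{4pt}

3. We now consider a pinning time that is almost known.
Under $\P_1$, the process
\[Z_u:=X_t/\sqrt{1-t},\qquad t=1-e^{-u},\]
is an Ornstein--Uhlenbeck process started at $0$, with generator $\frac12\partial_z^2-\frac z2\partial_z$.
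Shepp's rule $\tau^*$ corresponds to $\zeta:=\inf\{u\,|\,Z_u\ge B\}$.
We recall some classical facts about this hitting time, which follow from the spectral theorem; see \cite{Br,U}.

The process killed at $B$ is symmetric on $L^2((-\infty,B),\phi(z)dz)$ and has discrete spectrum.
Its principal eigenvalue $\lambda$ is the smallest positive root of $D_{2\lambda}(-B)=0$, where $D$ is the parabolic cylinder function.
The corresponding positive eigenfunction is $\chi(z)=e^{z^2/4}D_{2\lambda}(-z)$.
The principal eigenvalue of the smaller domain $(-\infty,0)$ is $1/2$, so $0<\lambda<1/2$.
Since $\chi(B)=0$ and $\chi(z)\sim|z|^{2\lambda}$ as $z\to-\infty$, we have $\chi(z)\le C(B-z)$.
The process $e^{\lambda u}\chi(Z_u)\mathbf 1_{\{\zeta>u\}}$ is a martingale.
For every $F\ge0$ in the above $L^2$ space,
\begin{equation}\label{eq:spectral}
 \lim_{u\to\infty}e^{\lambda u}\,\E_1[F(Z_u);\,\zeta>u]=\frac{\chi(0)}{\|\chi\|_2^2}\int_{-\infty}^BF\chi\phi\,dz.
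\end{equation}
We set
\[\gamma:=\tfrac12+\lambda\in(\tfrac12,1).\]
Numerically $\gamma\approx0.73$.

\begin{theorem}\label{thm:small}
There is a constant $C$ such that, for all $L>1$ close to $1$,
\[C^{-1}(L-1)^\gamma\le R(1)-R(L)\le C(L-1)^\gamma.\]
\end{theorem}

\begin{proof}
\emph{Upper bound on the loss.}
Use Shepp's rule $\tau^*$ for pinning time $1$, with $\tau^*=\infty$ if the boundary is not reached before time $1$.
Write $s:=1-\tau^*$ and $\epsilon:=L-1$.
For $r\in[1,L]$,
\[\rho_{\tau^*}(r)=4\,\E\Big[\psi\Big(B\sqrt{\frac s{s+r-1}}\Big);\,\tau^*<1\Big].\]
Since $\psi$ is Lipschitz, \eqref{eq:com} gives
\[R(1)-\rho_{\tau^*}(r)\le C\,\E[\min(1,\epsilon/s);\,\tau^*<1]=Ce^{B^2/2}\,\E_1\big[e^{-\zeta/2}\min(1,\epsilon e^\zeta)\big].\]
By \eqref{eq:spectral} we have $\P_1(\zeta>j)\le Ce^{-\lambda j}$.
The right side is thus at most $C\sum_{j\ge0}e^{-\gamma j}\min(1,\epsilon e^j)$, which is at most $C\epsilon^\gamma$ because $0<\gamma<1$.

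\emph{Lower bound on the loss.}
Rescale the interval to $[1-e^{-n},1]$, where the real number $n$ is defined by $e^{-n}=1-1/L$.
Given any rule $\tau$, put
\[\Delta_1:=R(1)-\rho_\tau(1),\qquad\Delta_2:=R(1)-\rho_\tau(1-e^{-n}).\]
It suffices to show that $\Delta_1+\Delta_2\ge C^{-1}e^{-\gamma n}$ for large $n$, with $C$ independent of $\tau$.

Let $\eta:=-\log(1-\tau)$, with $\eta=\infty$ if $\tau\ge1$.
Keep the first term in \eqref{eq:loss} for $r=1$, and the second term for $r=1-e^{-n}$.
Passing to $\P_1$ by \eqref{eq:com}, and using \eqref{eq:omega} and $\chi(z)\le C(B-z)$, we obtain
\begin{align}
 \E_1\big[e^{-\eta/2}\chi(Z_\eta)^2(1+|Z_\eta|)^{-3};\,\eta<\zeta\big]&\le C\Delta_1,\label{eq:d1}\\
 e^{-n/2}\,\P_1(\eta\ge n,\,Z_n>0)&\le C\Delta_2.\label{eq:d2}
\end{align}
Consider the variable $Y:=e^{\lambda n}\chi(Z_n)\mathbf 1_{\{Z_n>0,\,\zeta>n\}}$.
By \eqref{eq:spectral}, $\E_1[Y]\ge C^{-1}$ for large $n$.
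Since $\chi$ is bounded on $[0,B]$, \eqref{eq:d2} gives
\[\E_1[Y;\,\eta\ge n]\le Ce^{\gamma n}\Delta_2.\]
On $\{\eta<n\}$ we use the martingale property, followed by the Cauchy--Schwarz inequality and \eqref{eq:d1}:
\begin{align*}
 \E_1[Y;\,\eta<n]&\le\E_1\big[e^{\lambda\eta}\chi(Z_\eta);\,\eta<n\wedge\zeta\big]\\
 &\le C\Delta_1^{1/2}\Big(\E_1\big[e^{(2\lambda+1/2)\eta}(1+|Z_\eta|)^3;\,\eta<n\wedge\zeta\big]\Big)^{1/2}.
\end{align*}
Split the last expectation according to $j=\lfloor\eta\rfloor$.
Given $\{Z_u\}_{u\le j}$, the expectation of $\sup_{j\le u\le j+1}(1+|Z_u|)^3$ is at most $C(1+|Z_j|)^3$.
By \eqref{eq:spectral}, the last expectation is therefore at most
\[C\sum_{0\le j<n}e^{(2\lambda+1/2)j}\,\E_1\big[(1+|Z_j|)^3;\,\zeta>j\big]\le C\sum_{0\le j<n}e^{\gamma j}\le Ce^{\gamma n}.\]
Combining these estimates gives $C^{-1}\le e^{\gamma n}\Delta_2+(e^{\gamma n}\Delta_1)^{1/2}$, which proves the claim.
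\end{proof}

\begin{remark}
In both theorems, the upper bound on $R(L)$ was obtained by averaging $\rho_\tau$ against a fixed measure.
The same asymptotics therefore hold for the infimum of $V(\mu)/\E_\mu[M]$ over all priors on $[1,L]$.
They are attained by the density proportional to $r^{-3/2}$ when $L\to\infty$, and by a two-point prior when $L\downarrow1$.
A stopper who is told $\theta$ earns $R(1)\E_\mu[M]$, so the two theorems also give the worst-case cost of ignorance in the Bayesian model.
\end{remark}

\section{The case of an urn of unknown size}\label{sec:urn}

1. Under $\P_n$, $n\ge1$, balls are drawn without replacement from an urn with $n$ balls worth $+1$ and $n$ balls worth $-1$.
Let $S_t$ be the running total, with $S_t=0$ for $t\ge2n$, and let $M:=\max_tS_t$.
Rules, priors on $n$, and the quantities $V$, $T$ and $\rho_\tau(n)$ are defined as before, with integer thresholds.
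We put $\widehat R(N):=\sup_\tau\min_{n\le N}\rho_\tau(n)$.

Under $\P$, let $S$ be a simple symmetric random walk.
Write $p(m,x):=\P(S_m=x)$ and $u_n:=p(2n,0)$, and recall that $u_n\le n^{-1/2}$ and $u_n\sim(\pi n)^{-1/2}$.
Counting paths and using the reflection principle gives
\begin{equation}\label{eq:urn}
\begin{gathered}
 \E_n[F;\,\tau<2n]=u_n^{-1}\,\E[F\,p(2n-\tau,S_\tau);\,\tau<2n],\\
 \P_n(M\ge a)=\frac{p(2n,2a)}{u_n},\qquad\E_n[M]=\frac{1-u_n}{2u_n},
\end{gathered}
\end{equation}
for $\mathcal F_\tau$-measurable $F\ge0$ and integers $a\ge1$.
The lattice version of Lemma \ref{lem:key} is as follows.

\begin{lemma}\label{lem:urn}
Let $x\ge3$ and $t\ge1$ be integers of the same parity, and let $y$ be the largest even integer not exceeding $\sqrt{x^2+t}$.
Then, for every even $r>t$,
\[(x-2)\,p(r-t,x)\le y\,p(r,y).\]
\end{lemma}

\begin{proof}
Put $w:=\sqrt{x^2+t}$.
We may assume that $r-t\ge x$, and then $r\ge w$.
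For real $0\le z\le m$ define
\[\bar p(m,z):=\frac{2^{-m}\,\Gamma(m+1)}{\Gamma(\frac{m+z}2+1)\,\Gamma(\frac{m-z}2+1)}.\]
This agrees with $p(m,z)$ for integers of equal parity.
It is decreasing in $z$, because $\Gamma$ is log-convex, and it satisfies
\[\frac{\bar p(m,z)}{\bar p(m+2,z)}=1+\frac{m+2-z^2}{(m+1)(m+2)}.\]
Consider $Q(m):=\bar p(m,x)/\bar p(m+t,w)$ for $m=x,x+2,\dots$.
With $d:=m+2-x^2=m+t+2-w^2$, we have
\[\frac{Q(m+2)}{Q(m)}=\Big(1+\frac d{(m+t+1)(m+t+2)}\Big)\Big/\Big(1+\frac d{(m+1)(m+2)}\Big).\]
This is at least $1$ when $d\le0$ and at most $1$ when $d\ge0$.
So $Q$ is largest at $m=x^2$.
In terms of $\kappa(z):=z\,\bar p(z^2,z)$, this says that
\begin{equation}\label{eq:Q}
 x\,p(r-t,x)\le\frac{\kappa(x)}{\kappa(w)}\,w\,\bar p(r,w).
\end{equation}

The remainder in Stirling's formula for $\log\Gamma(s+1)$ is positive, decreasing, and less than $1/(12s)$ for real $s>0$.
Applying this to the three gamma factors gives, for $z\ge3$,
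\[\log\frac{\kappa(z)}{\sqrt{2/(\pi e)}}=\sum_{j\ge1}\Big(\frac1{2j}-\frac1{(2j+1)(2j+2)}\Big)z^{-2j}-\delta,\qquad0<\delta<\frac1{3(z^2-1)}.\]
The sum is at least $5/(12z^2)$, which exceeds $\delta$, and it is at most $-\frac12\log(1-z^{-2})$.
Hence $\kappa(x)/\kappa(w)\le(1-x^{-2})^{-1/2}$.

Finally, $x-1\le y\le w<y+2$, so $w/y\le(x+1)/(x-1)$ and $\bar p(r,w)\le p(r,y)$.
Now \eqref{eq:Q} yields
\[\sqrt{\frac{(x-1)^3}{x+1}}\;p(r-t,x)\le y\,p(r,y).\]
Since $(x-1)^3-(x+1)(x-2)^2=3x-5>0$, the lemma follows.
\end{proof}

\vspace{4pt}

2. We can now transfer the two sharp constants to the urn.

\begin{theorem}\label{thm:urn}
The following hold for Shepp's urn with an unknown number of balls.
\begin{itemize}
\item[(i)] For every prior, $T(\mu)\le V(\mu)\le2T(\mu)+2\min\{1,T(\mu)\}$.
\item[(ii)] For every rule, $\sum_{n\ge1}(1-u_n)\rho_\tau(n)/n<4$. The sum equals $2$ for every threshold $a\ge1$.
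\item[(iii)] $\widehat R(N)\sim4/\log N$ as $N\to\infty$.
\item[(iv)] No bound $V(\mu)\le bT(\mu)+C$ with $b<2$ holds for all priors.
\end{itemize}
\end{theorem}

\begin{proof}
(i) On $\{\tau<\infty,\,S_\tau\ge3\}$, let $Y$ be the number $y$ of Lemma \ref{lem:urn} for $(t,x)=(\tau,S_\tau)$.
Set $Y:=0$ elsewhere.
By \eqref{eq:urn} and the lemma,
\[\E_n[(S_\tau-2)^+]\le u_n^{-1}\,\E[Y\,p(2n,Y)].\]
The right side is twice the payoff of an independent random threshold with the law of $Y/2$.
Hence $\E_\mu[(S_\tau-2)^+]\le2T(\mu)$.
It remains to note that $S_\tau^+\le(S_\tau-2)^++2\cdot\mathbf 1_{\{M\ge1\}}$ and that $\P_\mu(M\ge1)\le\min\{1,T(\mu)\}$.

(ii) Let $\eta_x$ be the first hitting time of $x\ge1$ by the random walk.
The ballot theorem gives $x\,p(m,x)=m\,\P(\eta_x=m)$.
For $t\ge1$ of the same parity as $x$, it follows that
\[\sum_{2n>t}\frac{x\,p(2n-t,x)}{2n}=\E\Big[\frac{\eta_x}{t+\eta_x}\Big]<1.\]
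By \eqref{eq:urn}, $(1-u_n)\rho_\tau(n)=2\,\E[S_\tau^+\,p(2n-\tau,S_\tau);\,\tau<2n]$, and the first claim follows.
For a threshold $a$, the sum equals $\sum_n2a\,p(2n,2a)/n=2\sum_n\P(\eta_{2a}=2n)=2$.

(iii) Since $\sum_{n\le N}(1-u_n)/n=\log N+O(1)$, the upper bound follows from (ii).

For the lower bound fix $\epsilon\in(0,1)$.
By \eqref{eq:window} we may fix $c$, $t_0,\dots,t_J$ and $A$ such that the Brownian rule $\sigma$ satisfies $\int_1^A\rho_\sigma(r)\,dr/r>4-\epsilon$.
Let $\widehat\sigma_s$ be the urn rule that stops at the first time $\lceil st_j\rceil$ at which $S\ge c\sqrt{st_j}$.

Fix $r$, take $s=2n/r$, and let $n\to\infty$.
The vector $(S_{\lceil st_j\rceil}/\sqrt s)_{j\le J}$ under $\P_n$ converges in law to $(X_{t_j})_{j\le J}$ under $\P_r$; see \cite{R}.
The scaled payoff is a nonnegative function of this vector, and it is almost surely continuous at the limit.
Also $\E_n[M]/\sqrt s\to\sqrt{\pi r/8}$.
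Hence $\liminf_n\rho_{\widehat\sigma_{2n/r}}(n)\ge\rho_\sigma(r)$.
By Fatou's lemma there is an $n_0\ge2$ such that
\[\int_{2n/A}^{2n}\rho_{\widehat\sigma_s}(n)\,\frac{ds}s>4-\epsilon,\qquad n\ge n_0.\]

Put $K:=4/\min_{n<n_0}\rho_{\tau_1}(n)$.
For large $N$, use the threshold $1$ with probability $K/\log N$.
Otherwise use $\widehat\sigma_s$, with $\log s$ uniform on $[\log(2/A),\log(2N)]$.
This rule has ratio at least $4/\log N$ for $n<n_0$, and at least $(1-K/\log N)(4-\epsilon)/\log(AN)$ for $n_0\le n\le N$.
Since $\epsilon$ is arbitrary, (iii) follows.

(iv) Take $\mu(n)=u_n/(n\Sigma)$ for $n_1\le n\le N$, where $\Sigma$ is the normalising constant.
Then
\[\E_\mu[S_\tau^+]=\frac1{2\Sigma}\sum_{n=n_1}^N\frac{1-u_n}n\,\rho_\tau(n).\]
By (ii), $T(\mu)\le1/\Sigma$.
By (iii), $V(\mu)\ge(2-o(1))/\Sigma$ as $N\to\infty$.
A bound as in (iv) would therefore give $2\le b+C\sum_{n\ge n_1}n^{-3/2}$.
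Letting $n_1\to\infty$ shows that $b\ge2$.
\end{proof}

\end{document}
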